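\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Short proofs for rainbow powers of a Hamilton cycle in $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the rainbow threshold theorem of Bell and Frieze by a single application of Chebyshev's inequality, with the minimum number of colors and no symmetry assumption. Powers of Hamilton cycles turn out not to satisfy the hypothesis of that theorem, so we also give a short, self-contained proof of their rainbow threshold.
\end{abstract}

\section{Introduction}
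Many thresholds in random graphs can now be located by showing that the desired structures are evenly spread. Frankston, Kahn, Narayanan and Park \cite{FKNP}, building on Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, showed that this approach loses at most a logarithmic factor, and Park and Pham \cite{PP} went on to prove the stronger Kahn--Kalai conjecture. Sometimes the logarithm is unnecessary. The threshold for the $k$th power of a Hamilton cycle is $n^{-1/k}$, by Riordan \cite{Rio} for $k\geq3$ and by Kahn, Narayanan and Park \cite{KNP} for $k=2$. Espuny D\'iaz and Person \cite{EP} and Spiro \cite{Spiro} turned the latter argument into general criteria. This note concerns the criterion for rainbow structures given by Bell and Frieze \cite{BF}.

\paragraph{Some notation}
Throughout, $X$ is a set of size $N$. We write $X_m$ for a uniformly random $m$-subset of $X$, and $X_p$ for the subset that keeps each element independently with probability $p$. It is understood that $m\leq N$ and $p\leq1$. A star, as in $X_m^*$, means that the elements also receive independent uniform colors from $[q]$. A set is {\em rainbow} if no color occurs on it twice. We put $(a)_t=a(a-1)\cdots(a-t+1)$.

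Let $\cH$ be a nonempty $r$-uniform hypergraph on $X$, where $r\geq 1$. It is {\em $\kappa$-spread} if each $S\subseteq X$ lies in at most $\kappa^{-|S|}|\cH|$ edges, and {\em edge transitive} if its automorphisms act transitively on its edges. For $A\in\cH$, let $f_{t,A}$ count the edges that meet $A$ in exactly $t$ elements.

\medskip
The first rainbow version of the theorem of \cite{FKNP} is due to Bell, Frieze and Marbach \cite{BFM}, who needed $\kappa=\Omega(r)$. Bell and Frieze removed both this restriction and the logarithm by assuming that, for constants $K_0$ and $0<\alpha<1$,
\begin{equation}\label{overlap}
f_{t,A}\leq\left(\frac{K_0}{\kappa}\right)^t|\cH|\qquad(A\in\cH,\ 1\leq t\leq\alpha r).
\end{equation}

\begin{theorem}[Bell and Frieze \cite{BF}]\label{old}
Fix $K_0,\alpha$ and $\e,\e_1>0$. There is a constant $C$ for which the following holds once $r$ and $\kappa$ are large enough. Let $\cH$ be $r$-uniform, $\kappa$-spread and edge transitive, and let it satisfy \eqref{overlap}. If $q\geq(1+\e_1)r$ and $m\geq CN/\kappa$, then $X_m^*$ contains a rainbow edge of $\cH$ with probability at least $1-\e$.
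\end{theorem}

Their proof has three stages: a concentration estimate for the coloring, a round of fragmentation, and a second moment calculation for the fragments. Han and Yuan \cite{HY} later proved a rainbow version of Spiro's theorem, which implies Theorem \ref{old} for all $q\geq r$. They build an auxiliary hypergraph on $X\times[q]$, bound its intersection numbers, apply the uncolored theorem to it, and return to $X_p^*$ by a coupling in the style of McDiarmid \cite{McD}.

We show that it is enough to count the rainbow edges in $X_m^*$. No fragmentation, auxiliary hypergraph, coupling or change of random model is needed, and the result is stronger than Theorem \ref{old}.

\begin{theorem}\label{main}
Let $\cH$ be $r$-uniform and $\kappa$-spread, let it satisfy \eqref{overlap}, and put $K=\max\{K_0,e/\alpha\}$. If $0<\e\leq1$, $q\geq r$ and
\[
m\geq\frac{2e^2K}{\e}\cdot\frac{N}{\kappa},
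\]
then $X_m^*$ contains a rainbow edge of $\cH$ with probability at least $1-\e$.
\end{theorem}

Without colors, a second moment calculation under a condition like \eqref{overlap} is standard; see the last step of \cite{KNP} and \cite[Section 2.2]{Spiro}. What we add is the pair of estimates \eqref{one} and \eqref{two} below, which handle the sample and its colors together.

The intended application in \cite{BF} is to powers of Hamilton cycles. As we explain in Section \ref{powers}, these do not satisfy the hypotheses of Theorem \ref{old}. We therefore prove the application separately.

\begin{theorem}\label{ham}
Fix $k\geq2$, and let $q\geq kn$ and $p\geq800k^2n^{-1/k}$. With probability $1-O(n^{-1/2})$, the graph $G_{n,p}$, randomly edge colored from $[q]$, contains a rainbow $k$th power of a Hamilton cycle.
\end{theorem}

The order of $p$ is optimal, since for $p\leq n^{-1/k}$ the expected number of uncolored copies is at most $n!/n^n\to0$. Han and Yuan \cite{HY} obtained this statement with probability $1-\e$ and a constant depending on $\e$, using Spiro's theorem and spread estimates from other papers.

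Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{ham} in Section \ref{powers}. Neither proof assumes any result from the papers above.

\section{Proof of Theorem \ref{main}}\label{proofmain}
We note two consequences of spread, bound the correlation between two edges, and apply Chebyshev's inequality.

\subsection{Two consequences of spread}
Summing the degrees of the elements of $X$ gives $r|\cH|\leq N|\cH|/\kappa$, and so $m\geq r$. Also, for $t>\alpha r$ an edge has $\binom rt\leq(er/t)^t\leq(e/\alpha)^t$ subsets of size $t$, each lying in at most $\kappa^{-t}|\cH|$ edges. Together with \eqref{overlap}, this gives
\begin{equation}\label{allt}
f_{t,A}\leq\left(\frac K\kappa\right)^t|\cH|\qquad(A\in\cH,\ 0\leq t\leq r).
\end{equation}

\subsection{A colored sample from $X$}
For integers $a\geq t\geq1$ we have
\begin{equation}\label{fall}
\frac{(a)_t}{a^t}=\prod_{i=0}^{t-1}\left(1-\frac ia\right)\geq\frac{t!}{t^t}\geq e^{-t}.
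\end{equation}
Let $\cE_S$ be the event that $S$ is contained in $X_m$ and is rainbow. If $|S|=t\leq r$, then its probability is
\begin{equation}\label{one}
\pi_t=\frac{(m)_t}{(N)_t}\cdot\frac{(q)_t}{q^t}\geq\left(\frac{m}{e^2N}\right)^t,
\end{equation}
by \eqref{fall} with $a=m$ and $a=q$. If $A,B\in\cH$ and $|A\cap B|=t$, then
\begin{equation}\label{two}
\Pr(\cE_B\mid\cE_A)=\frac{(m-r)_{r-t}}{(N-r)_{r-t}}\cdot\frac{(q-t)_{r-t}}{q^{r-t}}
\leq\frac{(m-t)_{r-t}}{(N-t)_{r-t}}\cdot\frac{(q-t)_{r-t}}{q^{r-t}}=\frac{\pi_r}{\pi_t}.
\end{equation}
{\bf Explanation for \eqref{two}:} Given $\cE_A$, the set $X_m\setminus A$ is a uniform $(m-r)$-subset of $X\setminus A$. It must contain the $r-t$ elements of $B\setminus A$, and these must receive distinct colors that avoid the $t$ colors on $A\cap B$. The inequality is trivial if $m-r<r-t$. Otherwise it holds factor by factor, since $(m-i)/(N-i)$ is nonincreasing in $i$.

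\subsection{Finishing the proof}
Let $Z$ be the number of rainbow edges of $\cH$ in $X_m^*$, so that $\E Z=|\cH|\pi_r>0$. By \eqref{two}, and then \eqref{allt} and \eqref{one},
\[
\frac{\E Z^2}{(\E Z)^2}\leq\frac1{|\cH|^2}\sum_{A\in\cH}\sum_{t=0}^r\frac{f_{t,A}}{\pi_t}
\leq\sum_{t=0}^r\left(\frac{e^2KN}{\kappa m}\right)^t\leq\sum_{t\geq0}\left(\frac\e2\right)^t\leq1+\e.
\]
Chebyshev's inequality gives $\Pr(Z=0)\leq\e$. This proves Theorem \ref{main}, and with it Theorem \ref{old}.\qed

\section{Powers of Hamilton cycles}\label{powers}
Fix $k\geq2$ and let $n$ be large. Let $\cH$ consist of the edge sets of the $k$th powers of Hamilton cycles in $K_n$, so that $r=kn$. By symmetry, each edge of $K_n$ lies in a fraction $2k/(n-1)$ of them. Hence, for $A\in\cH$,
\[
\sum_{t\geq1}t\,\frac{f_{t,A}}{|\cH|}=kn\cdot\frac{2k}{n-1}>2k^2.
\]
If \eqref{allt} held with $K$ fixed and $\kappa\to\infty$, the left side would tend to zero. So Theorem \ref{old} does not apply to $\cH$. (The verification in Section 3 of the arXiv version of \cite{BF} allows $\binom{2t}{c}$ choices for the roots of a subgraph with $t$ edges and $c$ components, but these roots range over all $n$ vertices. In \cite{KNP}, the bound \eqref{overlap} is proved only for $t\geq4\sqrt n$.)

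We use a different condition. Let $B$ be a random subset of a finite set, and call the values that it takes with positive probability its {\em outcomes}. For $z,\delta>0$, say that $B$ is {\em $(z,\delta)$-thin} if
\begin{equation}\label{thin}
\sum_{U\subseteq S}z^{|U|}\,\Pr(U\subseteq B)\leq e^{\delta|S|}\quad\text{for every subset $S$ of an outcome of $B$.}
\end{equation}
We show that each round of sampling then multiplies the expected number of missing elements by at most $\delta$. For powers of Hamilton cycles we will have $\delta=O(n^{-1/2})$, so three rounds suffice.

\subsection{Sampling in rounds}
The next proof uses the minimal fragments of Park and Pham \cite{PP}. Following fragment sizes in expectation is an idea from Rao \cite{Rao} and from Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, and gaining a power of $n$ in each round appears in \cite{KNP,EP}. The advantage of \eqref{thin} is that fragments inherit it unchanged. Thus no fragments are discarded, and the last round needs no separate argument.

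\begin{lemma}\label{rounds}
Let $0<\rho\leq1$ and let $B$ be an $(e/\rho,\delta)$-thin random subset of a finite set $Y$. The probability that the union of $j\geq0$ independent copies of $Y_\rho$ contains no outcome of $B$ is at most $\delta^j\,\E|B|$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$, either $\emptyset$ is an outcome or $\E|B|\geq1$.

For $j\geq1$, let $W$ be the first copy, taken independent of $B$. By some fixed rule, choose an inclusion-minimal set $T=T(B,W)\subseteq B\setminus W$ such that $W\cup T$ contains an outcome of size at most $|B|$. This is possible because $B\setminus W$ has that property.

For each fixed value of $W$, the random set $T$ is $(e/\rho,\delta)$-thin, since $T\subseteq B$. If the other $j-1$ copies cover an outcome of $T$, then all $j$ copies cover an outcome of $B$. By induction and averaging over $W$, the failure probability is at most $\delta^{j-1}\E|T|$. It remains to show that $\E|T|\leq\delta\,\E|B|$.

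For each $R\subseteq Y$ that contains an outcome of $B$, fix a smallest such outcome $\phi(R)$. Summing over these $R$, we have
\begin{equation}\label{key}
\E\, e^{|T|-\delta|B|}\leq\sum_R\Pr(W=R)\,e^{-\delta|\phi(R)|}\sum_{U\subseteq\phi(R)}\left(\frac e\rho\right)^{|U|}\Pr(U\subseteq B)\leq1.
\end{equation}
{\bf Explanation for \eqref{key}:} Split the expectation according to the values $R=W\cup T$ and $U=T$. The definition of $T$ gives $|\phi(R)|\leq|B|$. Since $W\cup(T\cap\phi(R))$ contains $\phi(R)$, minimality forces $U\subseteq\phi(R)$. The pair $(R,U)$ can occur only if $W=R\setminus U$ and $U\subseteq B$. These two events are independent, and $\Pr(W=R\setminus U)\leq\rho^{-|U|}\Pr(W=R)$. This proves the first inequality, and the second follows from \eqref{thin}.

As $x\leq e^x-1$, we conclude from \eqref{key} that $\E(|T|-\delta|B|)\leq0$.
\end{proof}

\subsection{Adding the colors}
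Here we follow Han and Yuan \cite{HY}, including their use of McDiarmid's coupling \cite{McD}.

\begin{lemma}\label{colors}
Let $j\geq1$, $0<p\leq1$ and $q\geq r$. If $B$ is an $(e^2j/p,\delta)$-thin random $r$-subset of $X$, then $X_p^*$ contains a rainbow outcome of $B$ with probability at least $1-r\delta^j$.
\end{lemma}
\begin{proof}
Regard colored subsets of $X$ as subsets of $Y=X\times[q]$, and let $B'$ be $B$ with a uniformly random injective coloring. If $U'$ is an injectively colored copy of $U$, then \eqref{fall} gives
\[
\Pr(U'\subseteq B')=\frac{\Pr(U\subseteq B)}{(q)_{|U|}}\leq\left(\frac eq\right)^{|U|}\Pr(U\subseteq B).
\]
So $B'$ is $(e/\rho,\delta)$-thin for $\rho=p/(jq)$. Say that a subset of $Y$ {\em succeeds} if it contains an outcome of $B'$. A union of $j$ independent copies of $Y_\rho$ is distributed as $Y_{\rho'}$ for some $\rho'\leq p/q$. By Lemma \ref{rounds}, therefore, $Y_{p/q}$ succeeds with probability at least $1-r\delta^j$.

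Now turn $Y_{p/q}$ into $X_p^*$ by resampling the fibers $\{x\}\times[q]$ one at a time, each according to its law in $X_p^*$. When treating $x$, condition on all the other fibers. An outcome of $B'$ uses at most one element of each fiber. So either success is already certain, or there is a set $D\subseteq[q]$ such that we succeed exactly when some $(x,c)$ with $c\in D$ is present. This has probability at most $|D|p/q$ before the resampling and exactly $|D|p/q$ after it. Hence the probability of success never decreases.
\end{proof}

\subsection{Counting subgraphs}
Let $X=\binom{[n]}2$, and let $B$ be the edge set of the $k$th power of a uniformly random Hamilton cycle. For $F\subseteq X$, let $v(F)$ be the number of vertices that $F$ covers. Call $F$ {\em connected} if it is nonempty and forms a connected graph on these vertices. Put
\[
\lambda=\frac{2ek}{n-1}<1,\qquad z=\frac{\lambda^{-1/k}}{8k^2},\qquad w(F)=z^{|F|}\lambda^{v(F)-1}.
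\]
We verify \eqref{thin} with two propositions, adapted from the two counting estimates of \cite{KNP}.

\begin{Proposition}\label{prop1}
If $U\subseteq X$ has components $F_1,\ldots,F_c$, then
\[
z^{|U|}\,\Pr(U\subseteq B)\leq w(F_1)\cdots w(F_c).
\]
\end{Proposition}
\begin{proof}
Let $s=\sum_i(v(F_i)-1)$. Using a spanning forest of $U$, list $[n]$ so that each of the last $s$ vertices has a $U$-neighbor earlier in the list. Generate the random cycle by inserting the vertices in this order, each into a uniformly random gap of the current cyclic order.

Insertions never decrease distances along the cycle. So if $U\subseteq B$, each of the last $s$ vertices must land within distance $k$ of its earlier neighbor, which leaves it at most $2k$ gaps. The total numbers of gaps at these steps are $n-s,\ldots,n-1$. Thus $\Pr(U\subseteq B)\leq(2k)^s/(n-1)_s\leq\lambda^s$, by \eqref{fall}.
\end{proof}

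\begin{Proposition}\label{prop2}
Let $A\in\cH$ and $x\in[n]$. The sum of $w(F)$ over the connected $F\subseteq A$ that cover $x$ is at most $2\lambda^{1/2}$.
\end{Proposition}
\begin{proof}
At most $(2k)^{2t}$ of these $F$ have $t$ edges, because each is traced by a walk from $x$ that uses every edge twice. Write $v=v(F)$, and note that
\[
(2k)^{2t}w(F)=2^{-t}\lambda^{v-1-t/k}.
\]
Degrees are at most $2k$, so $t\leq kv$ and the exponent of $\lambda$ is at least $-1$.

Suppose that $t<n/k-1$. Then $v\leq t+1<n/k$, so one of the $v$ arcs into which the vertices of $F$ cut the underlying cycle has length greater than $k$. No edge of $F$ jumps over this arc. List the vertices of $F$ along the cycle, starting just after the arc. The first has no earlier neighbor, the second has at most one, and the others have at most $k$ each. Hence $t\leq k(v-2)+1$, and the exponent of $\lambda$ is at least $1-1/k\geq1/2$.

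For large $n$, the sum is therefore at most
\[
\lambda^{1/2}\sum_{t\geq1}2^{-t}+\lambda^{-1}\sum_{t\geq n/k-1}2^{-t}\leq2\lambda^{1/2}.\qedhere
\]
\end{proof}

Now let $S\subseteq A\in\cH$. A subset of $S$ is determined by its components, and $S$ covers at most $2|S|$ vertices. The two propositions give
\[
\sum_{U\subseteq S}z^{|U|}\,\Pr(U\subseteq B)\leq\prod_F\bigl(1+w(F)\bigr)\leq\exp\Bigl(\sum_Fw(F)\Bigr)\leq e^{4\lambda^{1/2}|S|},
\]
where $F$ runs over the connected subsets of $S$. So $B$ is $(z,4\lambda^{1/2})$-thin.

For large $n$ we have $\lambda\leq4^k/n$, and hence $3e^2/z\leq96e^2k^2n^{-1/k}\leq p$. Thus $B$ is also $(3e^2/p,4\lambda^{1/2})$-thin. Lemma \ref{colors} with $j=3$ bounds the failure probability by $64kn\lambda^{3/2}=O(n^{-1/2})$. This proves Theorem \ref{ham}.\qed

\section{Final thoughts}
Bell and Frieze suggested two improvements to Theorem \ref{old}. One was to take $\e_1=0$, which follows from \cite{HY} and now from Theorem \ref{main}. The other was to replace $\e$ by $o(1)$. Theorem \ref{ham} does this for powers of Hamilton cycles, without a sharp threshold theorem.

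In the general statement it cannot be done with $C$ fixed. Take disjoint sets $P$ and $Q$ of sizes $\kappa$ and $\kappa r^2$, and let $\cH$ consist of the $r$-subsets of $X=P\cup Q$ with exactly one element in $P$. A set $S$ lies in a fraction at most $\kappa^{-|S|}r^{-|S\cap Q|}$ of the edges. So this edge transitive hypergraph is $\kappa$-spread and satisfies \eqref{overlap} with $K_0=2$. Yet for $m=\lceil CN/\kappa\rceil$, the probability that $X_m$ misses $P$ tends to $e^{-C}$ as $r,\kappa\to\infty$.

We have not tried to optimize the constant in Theorem \ref{ham}. The uncolored square of a Hamilton cycle has sharp threshold $\sqrt{e/n}$, by Zhukovskii \cite{Zh}, and it would be interesting to know the corresponding constant with exactly $2n$ colors.

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, {\em Annals of Mathematics} 194 (2021) 795--815.
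\bibitem{BF} T. Bell and A. Frieze, Rainbow powers of a Hamilton cycle in $G_{n,p}$, arXiv:2210.08534.
\bibitem{BFM} T. Bell, A. Frieze and T. G. Marbach, Rainbow thresholds, arXiv:2104.05629.
\bibitem{EP} A. Espuny D\'iaz and Y. Person, Spanning $F$-cycles in random graphs, arXiv:2106.10023.
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, {\em Annals of Mathematics} 194 (2021) 475--495.
\bibitem{HY} J. Han and X. Yuan, On rainbow thresholds, {\em Random Structures and Algorithms} 66 (2025), arXiv:2310.03974.
\bibitem{KNP} J. Kahn, B. Narayanan and J. Park, The threshold for the square of a Hamilton cycle, {\em Proceedings of the American Mathematical Society} 149 (2021), arXiv:2010.08592.
\bibitem{McD} C. McDiarmid, Clutter percolation and random graphs, {\em Mathematical Programming Study} 13 (1980) 17--25.
\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, A second moment proof of the spread lemma, arXiv:2209.11347.
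\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, {\em Journal of the American Mathematical Society} 37 (2024) 235--243.
\bibitem{Rao} A. Rao, Coding for sunflowers, {\em Discrete Analysis} (2020), Paper 2.
\bibitem{Rio} O. Riordan, Spanning subgraphs of random graphs, {\em Combinatorics, Probability and Computing} 9 (2000) 125--148.
\bibitem{Spiro} S. Spiro, A smoother notion of spread hypergraphs, arXiv:2106.11882.
\bibitem{Zh} M. Zhukovskii, Sharp thresholds for spanning regular subgraphs, arXiv:2502.14794.
\end{thebibliography}
\end{document}
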